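\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\embdim}{\operatorname{emb.dim}}
\newcommand{\jetcodim}{\operatorname{jet.codim}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pst}{[\![t]\!]}
\newcommand{\lst}{(\!(t)\!)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
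\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{Differentials on the arc space by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14E18; Secondary 13N05.}
\keywords{Arc spaces, jet schemes, K\"ahler differentials, embedding dimension}

\begin{abstract}
We give a short proof of the formula of de~Fernex and Docampo for the
differentials of the arc space and the jet schemes of an arbitrary morphism of
schemes: written out from the definitions, the two sides have the same
generators and the same relations. As an application, we shorten the proof
that embedding dimension equals jet codimension.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Nash and of Denef--Loeser \cite{Nas95,DL99}, the topology of
arc spaces has been a standard tool in the study of singularities. Their local
rings came into focus with Reguera's curve selection lemma \cite{Reg06}. Much
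of the recent work on these rings rests on a formula of de~Fernex and Docampo
\cite{dFD20} for the sheaf of differentials of the arc space. The purpose of
this paper is to show that the formula can be read off from the definitions.

Let $X \to S$ be any morphism of schemes. We write $X_n$ for the $n$-th jet
scheme of $X$ over $S$, and $X_\infty$ for the arc space. Each has a universal
family
\[
    X_n \xleftarrow{\;\rho_n\;} U_n \xrightarrow{\;\gamma_n\;} X,
\]
and functions on $U_n$ are power series in $t$ with coefficients in
$\cO_{X_n}$, taken modulo $t^{n+1}$ if $n$ is finite. Let $\cP_n$ be the sheaf
of polynomials in $t^{-1}$ of degree at most $n$ with coefficients in
$\cO_{X_n}$. A function on $U_n$ acts on $\cP_n$ by multiplying and then
discarding the positive powers of $t$. The following two statements form the
main theorem of \cite{dFD20}.

\begin{introtheorem}[The formula for arcs]
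\label{th:arcs}
There is an isomorphism, natural in $X \to S$,
\[
    \Omega_{X_\infty/S}
    \simeq
    \rho_{\infty*}(\gamma_\infty^*\Omega_{X/S} \otimes \cP_\infty).
\]
\end{introtheorem}

\begin{introtheorem}[The formula for jets]
\label{th:jets}
For finite $n$ there are isomorphisms, natural in $X \to S$,
\[
    \Omega_{X_n/S}
    \simeq
    \rho_{n*}(\gamma_n^*\Omega_{X/S} \otimes \cP_n)
    \simeq
    \rho_{n*}\gamma_n^*\Omega_{X/S}.
\]
\end{introtheorem}

We prove both at once, together with their compatibility with the truncation
maps. A function $f$ on $X$ pulls back to a series $\sum f^{(i)}t^i$ on $U_n$,
and the isomorphism is
\begin{equation}
\label{eq:rule}
    df^{(i)} \longmapsto df \otimes t^{-i}.
\end{equation}
Apart from linearity, the only relation among the elements on the left is the
differential of the product rule $(fg)^{(i)} = \sum_{j+l=i} f^{(j)}g^{(l)}$,
and the only relation among those on the right is the Leibniz rule
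$d(fg) = f\,dg + g\,df$ tensored with $t^{-i}$. The proof consists of noticing
that these two relations agree term by term.

Several proofs are already available. The original one
\cite[\S\S4--5]{dFD20} compares the functors represented by the two sides. It
describes derivations on $X_n$ by means of square-zero extensions, identifies
a completed tensor product with a module of maps out of $\cP_n$, and concludes
by adjunction and Yoneda's lemma. Chiu and Narv\'aez Macarro
\cite[Theorem~3.11]{CN20} deduce the formula from the commutation of the
Hasse--Schmidt algebra functors, after relating Ribenboim's Hasse--Schmidt
modules to symmetric algebras. Herr \cite{Her22} treats finite $n$ through
Weil restrictions and dualizing sheaves. Docampo, Miller, and Overton-Walker
\cite{DMO26} recover the formula from a version for cotangent complexes of
derived jet and arc spaces. None of these intermediate constructions is needed
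here.

The argument closest to ours is that of Barajas and Duarte
\cite[Corollary~2.7]{BD21}, who already prove a case of the formula by
comparing presentations. They take $n$ finite and $X$ affine of finite type
over a field, choose coordinates and equations, and match the two resulting
matrices. The work then lies in the identities
\[
    \frac{\partial f^{(i)}}{\partial x^{(j)}}
    = \Big(\frac{\partial f}{\partial x}\Big)^{(i-j)},
\]
which they establish by a double induction. These identities, and the rule
\eqref{eq:rule} in coordinates, also appear at the end of \cite[\S5]{dFD20},
where they are derived from the theorem and the identities are recognized as
an instance of the chain rule. Our simplification is to choose no coordinates,
and to use every function on $X$ as a generator. All equations then have
degree at most two, so no identity of this kind remains to be proved.
Finiteness assumptions play no role, arcs are treated together with jets, and
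since no choice has been made, naturality and gluing are immediate.

The rule \eqref{eq:rule} also gives a shorter route to the first application
in \cite{dFD20}. Let $X$ be a variety over a field, and let
$\alpha \in X_\infty$ be a point with truncations $\alpha_n \in X_n$. The
\emph{jet codimension} of $\alpha$ is
\[
    \jetcodim(\alpha,X_\infty)
    := \lim_{n\to\infty}\big((n+1)\dim X - \dim\overline{\{\alpha_n\}}\big).
\]

\begin{introtheorem}[Embedding dimension and jet codimension]
\label{th:embdim}
If $X$ is a variety over a perfect field, then for all $\alpha \in X_\infty$
the above limit exists in $\mathbb N \cup \{\infty\}$, and
\[
    \embdim(\cO_{X_\infty,\alpha}) = \jetcodim(\alpha,X_\infty).
\]
\end{introtheorem}

In \cite[\S\S6--8, 10]{dFD20} this is obtained by computing the cotangent
spaces of the jet schemes in terms of Fitting invariants and controlling the
kernels of the maps between them. We work on the arc space throughout, and
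filter a single vector space by the order of pole in $t$. We do not address
the extension of Theorem~\ref{th:embdim} to imperfect fields given in
\cite{DMO26}, nor the other applications in \cite{dFD20}.

The affine case of Theorems~\ref{th:arcs} and~\ref{th:jets} is
Theorem~\ref{th:affine}, and the complete statement is
Theorem~\ref{th:global}. The sections preceding them only fix notation.
Theorem~\ref{th:embdim} is proved in Section~\ref{s:embdim}, on which nothing
else depends.

\section{Conventions}
\label{s:conventions}

Rings are commutative and unital. The letters $m,n$ stand for elements of
$\mathbb N \cup \{\infty\}$, and we put $t^{\infty} = 0$. Once $n$ is fixed,
the indices $i,j,l$ run over the nonnegative integers not exceeding $n$.
Pull-backs and tensor products of sheaves are those of modules on ringed
spaces.

Presentations may have arbitrarily many generators and relations. If an
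$R$-algebra $C$ has generators $y_\lambda$ and relations $F_\mu = 0$, then the
$C$-module $\Omega_{C/R}$ has generators $dy_\lambda$ and relations
$dF_\mu = 0$. This is the conormal sequence \cite[Theorem~25.2]{Mat89} for a
quotient of a polynomial ring, and we refer to it as \emph{differentiating the
presentation}.

\section{Arcs and jets}
\label{s:jets}

We recall the construction of $X_n$ from \cite[\S\S1, 4]{Voj07}. Given an
$R$-algebra $A$, let $A_n$ be the $R$-algebra with generators $f^{(i)}$, for
$f \in A$, and relations
\begin{equation}
\label{eq:An}
    r^{(i)} = \delta_{i0}\,r,
    \qquad
    (f+g)^{(i)} = f^{(i)} + g^{(i)},
    \qquad
    (fg)^{(i)} = \sum_{j+l=i} f^{(j)}g^{(l)},
\end{equation}
for $r \in R$ and $f,g \in A$. Here $r^{(i)}$ is the generator attached to the
image of $r$ in $A$. The relations say exactly that
\[
    \gamma_n^\sharp \colon A \longrightarrow A_n\pst/(t^{n+1}),
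    \qquad
    f \longmapsto \sum_i f^{(i)}t^i,
\]
is a homomorphism of $R$-algebras.

By a \emph{chart} of a morphism $X \to S$ we mean an open set
$\Spec A \subset X$ together with an open set $\Spec R \subset S$ containing
its image. The scheme $X_n$ is glued from the schemes $\Spec A_n$ attached to
the charts. The universal family $U_n$, a formal scheme when $n = \infty$, is
the topological space of $X_n$ with the sheaf of rings
$\cO_{X_n}\pst/(t^{n+1})$. The map $\rho_n$ is the identity on points, so
$\rho_{n*}$ is simply restriction of scalars to $\cO_{X_n}$. On a chart,
$\gamma_n$ is given by $\gamma_n^\sharp$, and for $m > n$ the truncation
$\pi_{m,n} \colon X_m \to X_n$ is given by $f^{(i)} \mapsto f^{(i)}$.

\section{\texorpdfstring{The sheaves $\cP_n$}{The sheaves Pn}}
\label{s:P}

The following objects were introduced in \cite[\S4]{dFD20}.

\begin{definition}
Let
\[
    \cP_n := \bigoplus_i \cO_{X_n}\,t^{-i},
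    \qquad
    P_n := \bigoplus_i A_n\,t^{-i}.
\]
We make $\cP_n$ an $\cO_{U_n}$-module, and $P_n$ a module over
$A_n\pst/(t^{n+1})$, by multiplying series and setting positive powers of $t$
equal to zero.
\end{definition}

Thus $P_n = t^{-n}A_n[t]/tA_n[t]$ for finite $n$, and
$P_\infty = A_\infty\lst/tA_\infty\pst$. We always let $A$ act on $P_n$
through $\gamma_n^\sharp$. This action commutes with that of $A_n$, and on the
basis it is
\begin{equation}
\label{eq:action}
    f \cdot t^{-i} = \sum_{j+l=i} f^{(j)}\,t^{-l}.
\end{equation}

\begin{remark}
An $\cO_{X_n}$-linear form on $\cP_n$ is given by arbitrary values $a_i$ on
the basis $t^{-i}$, and it sends $p$ to the constant term of
$(\sum a_it^i)\,p$. Hence the dual of $\cP_n$ is $\cO_{U_n}$, as stated in
\cite{dFD20}. We will not use this.
\end{remark}

\section{Presentations and differentials}
\label{s:differentials}

\begin{theorem}
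\label{th:affine}
For every $R$-algebra $A$ and every $n \in \mathbb N \cup \{\infty\}$, the
rule $df^{(i)} \mapsto df \otimes t^{-i}$ defines an isomorphism of
$A_n$-modules
\[
    \Omega_{A_n/R} \simeq \Omega_{A/R} \otimes_A P_n.
\]
\end{theorem}

\begin{proof}
Differentiating the presentation \eqref{eq:An}, we see that the $A_n$-module
$\Omega_{A_n/R}$ has generators $df^{(i)}$ and relations
\begin{align*}
    dr^{(i)} &= 0, \\
    d(f+g)^{(i)} &= df^{(i)} + dg^{(i)}, \\
    d(fg)^{(i)} &= \sum_{j+l=i}\big(f^{(j)}\,dg^{(l)} + g^{(j)}\,df^{(l)}\big).
\end{align*}
By definition, the $A$-module $\Omega_{A/R}$ has generators $df$ and relations
$dr = 0$, $d(f+g) = df + dg$, and $d(fg) = f\,dg + g\,df$. The functor
$-\otimes_A P_n$ is right exact, and it takes a free $A$-module with basis
$\{e\}$ to a free $A_n$-module with basis $\{e \otimes t^{-i}\}$. So the
$A_n$-module $\Omega_{A/R} \otimes_A P_n$ has generators $df \otimes t^{-i}$,
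and its relations are those of $\Omega_{A/R}$ tensored with each $t^{-i}$. By
\eqref{eq:action}, they read
\begin{align*}
    dr \otimes t^{-i} &= 0, \\
    d(f+g) \otimes t^{-i} &= df \otimes t^{-i} + dg \otimes t^{-i}, \\
    d(fg) \otimes t^{-i}
    &= \sum_{j+l=i}\big(f^{(j)}(dg \otimes t^{-l})
                      + g^{(j)}(df \otimes t^{-l})\big).
\end{align*}
The two presentations coincide.
\end{proof}

Passing to sheaves, we obtain all the assertions of
\cite[Theorem~5.3]{dFD20}.

\begin{theorem}
\label{th:global}
Let $X \to S$ be an arbitrary morphism of schemes, and let
$n \in \mathbb N \cup \{\infty\}$.
\begin{enumerate}
\item
The rule \eqref{eq:rule} defines an isomorphism
$\Omega_{X_n/S} \simeq \rho_{n*}(\gamma_n^*\Omega_{X/S} \otimes \cP_n)$,
natural in $X \to S$.
\item
If $n$ is finite, the rule $df^{(i)} \mapsto df \otimes t^{n-i}$ defines a
natural isomorphism $\Omega_{X_n/S} \simeq \rho_{n*}\gamma_n^*\Omega_{X/S}$.
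\item
For $m > n$, the map $\pi_{m,n}^*\Omega_{X_n/S} \to \Omega_{X_m/S}$ becomes,
under~\textup{(1)}, the map induced by the inclusion
$\pi_{m,n}^*\rho_{n*}\cP_n \subset \rho_{m*}\cP_m$. If $m$ is finite, then
under~\textup{(2)} it becomes multiplication by $t^{m-n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Over a chart, the natural map
$(M \otimes_A P_n)^\sim \to \rho_{n*}(\gamma_n^*\widetilde M \otimes \cP_n)$
is an isomorphism for every $A$-module $M$, because it is one for $M = A$ and
both sides preserve direct sums and cokernels. Theorem~\ref{th:affine}
therefore gives the isomorphism over each chart. A ring map
$\phi \colon A \to A'$ lying over a ring map $R \to R'$ sends $df^{(i)}$ to
$d\phi(f)^{(i)}$ and $df \otimes t^{-i}$ to $d\phi(f) \otimes t^{-i}$, so it
commutes with \eqref{eq:rule}. Hence the local isomorphisms glue, and the
result is natural.

(2) Compose (1) with the isomorphism $\cP_n \to \cO_{U_n}$ given by
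multiplication by $t^n$.

(3) The inclusion $P_n \otimes_{A_n} A_m \subset P_m$ is $A$-linear by
\eqref{eq:action}, so it can be tensored with $\Omega_{A/R}$. The resulting
map sends $df \otimes t^{-i}$ to $df \otimes t^{-i}$, just as the differential
of $\pi_{m,n}$ sends $df^{(i)}$ to $df^{(i)}$. Under (2), it sends
$df \otimes t^{n-i}$ to $df \otimes t^{m-i}$.
\end{proof}

\section{Embedding dimension}
\label{s:embdim}

In this section $X$ is a variety over a perfect field $k$, and $n$ is finite.
Fix $\alpha \in X_\infty$. Theorem~\ref{th:embdim} is local, so we take
$X = \Spec A$. Let $\fm$ and $L$ be the maximal ideal and the residue field of
$\cO_{X_\infty,\alpha}$, so that the embedding dimension is
$\dim_L \fm/\fm^2$, and let $\alpha^\sharp \colon A \to L\pst$ be the map
defined by $\alpha$. The residue field $L_n$ of $\alpha_n$ is the subfield of
$L$ generated over $k$ by the coefficients of $1,t,\dots,t^n$ in the series
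$\alpha^\sharp(f)$, where it suffices to let $f$ run over generators of $A$.
We have $L = \bigcup_n L_n$ and
$\dim\overline{\{\alpha_n\}} = \trdeg(L_n/k)$. Put
\[
    \fp := \ker\alpha^\sharp,
    \qquad
    s := \dim A/\fp,
    \qquad
    b := \dim_{k(\fp)}\big(\Omega_{A/k} \otimes_A k(\fp)\big).
\]
Since $k$ is perfect, $\Omega_{A/k}$ has generic rank $\dim X$. Therefore
$s \le \dim X \le b$, and if $s = \dim X$ then $\fp = 0$ and $b = \dim X$.

The conormal sequence and the divisibility argument in the next proof are used
as in \cite[\S9]{dFD20}. The filtration $V_n$ replaces the computations on jet
schemes.

\begin{lemma}
\label{th:filtration}
Let $w_n$ be the rank of the map
$\Omega_{L_n/k} \otimes_{L_n} L \to \Omega_{L/k}$. Then
\[
    \embdim(\cO_{X_\infty,\alpha}) = \lim_{n\to\infty}\big((n+1)b - w_n\big).
\]
\end{lemma}

\begin{proof}
Let $M := \Omega_{A/k} \otimes_A L\pst$ and
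$P_L := P_\infty \otimes_{A_\infty} L = L\lst/tL\pst$. The module $M$ is the
direct sum of $L\pst^b$ and a torsion module, and the latter vanishes when
tensored with the divisible module $P_L$. By Theorem~\ref{th:affine},
\[
    V := \Omega_{A_\infty/k} \otimes_{A_\infty} L
    \simeq M \otimes_{L\pst} P_L \simeq P_L^{\,b}.
\]
Let $V_n \subset V$ be the $L$-span of the elements
$df^{(i)} = df \otimes t^{-i}$ with $i \le n$. As the $df$ generate $M$, we
have $V_n = \{\omega \otimes t^{-n} \mid \omega \in M\}
\simeq (t^{-n}L\pst/tL\pst)^b$, which has dimension $(n+1)b$.

The extension $L/k$ is separable, so the sequence
\[
    0 \to \fm/\fm^2 \to V \to \Omega_{L/k} \to 0
\]
is exact \cite[Theorems~25.2 and~26.9]{Mat89}. The image of $V_n$ in
$\Omega_{L/k}$ is spanned by the differentials of generators of $L_n$, and so
has dimension $w_n$. Hence $V_n \cap \fm/\fm^2$ has dimension $(n+1)b - w_n$.
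These subspaces increase with $n$, and their union is $\fm/\fm^2$.
\end{proof}

To compare $w_n$ with $\trdeg(L_n/k)$ in positive characteristic, we use the
Taylor expansion from the proof of \cite[Lemma~4.1]{DL99}. Only the easy half
of that argument is needed, since no jet has to be lifted.

\begin{lemma}
\label{th:generators}
For $n \gg 0$, the field $L_{n+1}$ is generated over $L_n$ by $s$ elements.
\end{lemma}

\begin{proof}
Write $A/\fp = k[x_1,\dots,x_N]/I$, let $x(t) \in L\pst^N$ be the image of the
coordinates under $\alpha^\sharp$, and put $c := N - s$. We may assume $c > 0$.
Since $k$ is perfect, there is a column vector $F$ of $c$ elements of $I$
whose Jacobian matrix $J$ has a $c \times c$ minor outside $I$. The value of
this minor at $x(t)$ has finite order $e$.

Let $n \ge e$, and write $x(t) = a + t^{n+1}v$, with $a \in L_n[t]^N$ of
degree at most $n$ and $v \in L\pst^N$. Then $L_{n+1}$ is generated over $L_n$
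by the $N$ entries of $v(0)$. The chosen minor also has order $e$ at $a$, so
the Smith normal form over $L_n\pst$ gives
\[
    G\,J(a) = \diag(t^{e_1},\dots,t^{e_c})\,E,
    \qquad e_1,\dots,e_c \le e,
\]
where $G$ and $E$ have entries in $L_n\pst$ and the $c \times N$ matrix $E(0)$
has rank $c$. By Taylor's formula,
\[
    0 = G\,F(x(t))
    \equiv G\,F(a) + t^{n+1}\diag(t^{e_1},\dots,t^{e_c})\,E\,v
    \pmod{t^{2n+2}}.
\]
In row $q$, take the coefficient of $t^{n+1+e_q}$, noting that
$n+1+e_q < 2n+2$. As $G\,F(a)$ has coefficients in $L_n$, we get
$E(0)\,v(0) \in L_n^c$. Thus $c$ of the entries of $v(0)$ lie in the field
generated over $L_n$ by the other $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:embdim}]
Put $h_n := (n+1)\dim X - \trdeg(L_n/k)$. By Lemma~\ref{th:generators},
\[
    h_{n+1} - h_n = \dim X - \trdeg(L_{n+1}/L_n) \ge \dim X - s \ge 0
\]
for $n \gg 0$, so $h_n$ either tends to infinity or is eventually constant.
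Since $b \ge \dim X$ and $w_n \le \dim_{L_n}\Omega_{L_n/k} = \trdeg(L_n/k)$,
we have $(n+1)b - w_n \ge h_n$. In the first case, then, the embedding
dimension is infinite by Lemma~\ref{th:filtration}.

In the second case the displayed inequalities are equalities for $n \gg 0$.
Hence $s = \dim X = b$, and the $s$ generators of $L_{n+1}$ over $L_n$ are
algebraically independent. It follows that, for $n \gg 0$, the extension
$L/L_n$ is purely transcendental, and therefore
$\Omega_{L_n/k} \otimes_{L_n} L \to \Omega_{L/k}$ is injective. This gives
$(n+1)b - w_n = h_n$, and Lemma~\ref{th:filtration} completes the proof.
\end{proof}

\begin{thebibliography}{DMO26}

\bibitem[BD21]{BD21}
P.~Barajas and D.~Duarte,
\emph{A Nobile-like theorem for jet schemes of hypersurfaces},
arXiv:2107.08134 (2021).

\bibitem[CN20]{CN20}
C.~Chiu and L.~Narv\'aez Macarro,
\emph{Higher derivations of modules and the Hasse--Schmidt module},
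arXiv:2007.14171 (2020).

\bibitem[dFD20]{dFD20}
T.~de~Fernex and R.~Docampo,
\emph{Differentials on the arc space},
Duke Math. J. \textbf{169} (2020), 353--396; arXiv:1703.07505.

\bibitem[DL99]{DL99}
J.~Denef and F.~Loeser,
\emph{Germs of arcs on singular algebraic varieties and motivic integration},
Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[DMO26]{DMO26}
R.~Docampo, L.~E. Miller, and C.~E. Overton-Walker,
\emph{Derived jet and arc spaces},
arXiv:2604.08429 (2026).

\bibitem[Her22]{Her22}
L.~Herr,
\emph{The log tangent space of the log jet space},
arXiv:2210.08505 (2022).

\bibitem[Mat89]{Mat89}
H.~Matsumura,
\emph{Commutative ring theory},
Cambridge Studies in Advanced Mathematics, vol.~8,
Cambridge University Press, 1989.

\bibitem[Nas95]{Nas95}
J.~F. Nash, Jr.,
\emph{Arc structure of singularities},
Duke Math. J. \textbf{81} (1995), 31--38.

\bibitem[Reg06]{Reg06}
A.~J. Reguera,
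\emph{A curve selection lemma in spaces of arcs and the image of the Nash map},
Compos. Math. \textbf{142} (2006), 119--130.

\bibitem[Voj07]{Voj07}
P.~Vojta,
\emph{Jets via Hasse--Schmidt derivations},
Diophantine geometry, CRM Series, vol.~4, Ed. Norm., Pisa, 2007, 335--361;
arXiv:math/0407113.

\end{thebibliography}

\end{document}
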